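\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbf R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}

\title{Minimax recovery of images with edges in inverse problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function on $\R^d$ is smooth apart from a jump across an unknown smooth
hypersurface, and a linear transform of it is observed with noise. We find the
exact order of the minimax mean integrated squared error for every dimension
$d\ge2$, every finite degree of ill-posedness $q>0$, every smoothness $s>0$ of
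the function and every smoothness $\beta>1$ of the edge. For the planar Radon
transform and $C^2$ images with $C^2$ edges the order is $(n\log n)^{-2/5}$,
which closes the gap left by Cand\`es and Donoho in 2002. The results cover
Gaussian white noise and emission tomography with i.i.d.\ observations. The
estimator minimizes, over a $\delta$-net, a criterion built from the adjoint of
the inverse of the operator. We also show that for $q\ge1/2$ no estimator
satisfying an $L_2$ oracle inequality is rate optimal. For $q>1/2$ such
estimators lose a power of $n$.
\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 62G05; secondary 62C20, 44A12.

\noindent\emph{Keywords.} Deconvolution, edge estimation, empirical risk
minimization, minimax rate, Radon transform, tomography.

\section{Introduction}

The object to be estimated in this article is an image $f:\R^d\to\R$, $d\ge2$,
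which is smooth on both sides of an unknown edge. The data are noisy
observations of $Af$, where $A$ is a known smoothing operator. We determine how
the best possible mean integrated squared error (MISE) depends on the operator,
on the smoothness of the edge and on the smoothness of the rest of the image.

Let $\Omega$ be the unit ball of $\R^d$. Functions on $\Omega$ are extended by
zero. Let $A:L_2(\Omega)\to L_2(\mathbf Y,\nu)$ be linear and ill-posed of
degree $q>0$, in the sense that
\begin{equation}\label{ill}
C_A^{-1}\|f\|_{H^{-q}}\le\|Af\|_2\le C_A\|f\|_{H^{-q}},\qquad f\in L_2(\Omega).
\end{equation}
The data of the \emph{white noise model} are
\[
dY_n=(Af)\,d\nu+n^{-1/2}\,dW,
\]
with $W$ a Gaussian white noise on $L_2(\mathbf Y,\nu)$. The data of the
\emph{density model} are independent $Y_1,\dots,Y_n$ with $\nu$-density $Af$.
In the second model we assume that $A$ preserves positivity and integrals, and
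that $A\one_\Omega$ is bounded.

Fix $s>0$, $\beta>1$ and $R>0$. The class $\cF$ consists of the functions
\begin{equation}\label{class}
f=f_0+f_1\one_{\{\theta\ge0\}},\qquad
\|f_0\|_{C^s},\ \|f_1\|_{C^s},\ \|\theta\|_{C^\beta}\le R,\qquad
|\theta|+|\nabla\theta|\ge1,
\end{equation}
where $f_0$ and $f_1$ are supported in $\Omega$. The edge $\{\theta=0\}$ is a
$C^\beta$ hypersurface of arbitrary topology. The jump $f_1$ is unknown, and it
may vanish or change sign. In the density model we keep only the probability
densities in $\cF$.

We prove that the minimax MISE over $\cF$ has the order
\begin{equation}\label{rate}
\psi_n^2=\max\bigl\{n^{-2s/(2s+2q+d)},\ t_n\bigr\},
\end{equation}
where, with $\beta_*=\min\{\beta,s+1\}$,
\begin{equation}\label{edge-rate}
t_n=\begin{cases}
n^{-1/[1+2q+(d-1)/\beta]}, & q<1/2,\\[2pt]
(n\log n)^{-1/[2+(d-1)/\beta]}, & q=1/2,\\[2pt]
n^{-1/[2+(2q-1)/\beta_*+(d-1)/\beta]}, & q>1/2.
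\end{cases}
\end{equation}

For direct observations the theory is classical, see \citet{KT93},
\citet{MT95} and \citet{D99}. The closest earlier work on indirect observations
is \citet{CD02}, on the planar Radon transform, where $q=1/2$, with
$s=\beta=2$. They showed that curvelet shrinkage has MISE $n^{-2/5+o(1)}$ and
proved a lower bound of order $(n\log n)^{-2/5}$. With shearlets,
\citet{CEGL10} obtained the upper bound $n^{-2/5}\log n$, and \citet{GL13}
obtained $n^{-1/3}\log n$ for the X-ray transform in $\R^3$. To our knowledge
the exact order has remained open in both cases, and for $q>1/2$ the exponent
itself was not known. Convex edges were estimated through their support
functions by \citet{GS06} and \citet{GZ06}, and \citet{LM13} studied smooth
decision boundaries in classification with measurement errors. For the location
of a single jump on the line, sharp rates are due to \citet{N97},
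\citet{GTZ06} and \citet{GJTZ08}. The change of regime at $q=1/2$, and the
masking of a displaced jump by the smooth part of the function, are known from
this one-dimensional work.

Our starting point is the method of \citet{KM10}. By (\ref{ill}) and the Riesz
theorem there is a linear map $Q:H^q(\R^d)\to L_2(\mathbf Y,\nu)$, the adjoint
of the inverse of $A$, with
\begin{equation}\label{Q}
\int_{\mathbf Y}(Af)(Q\phi)\,d\nu=\langle f,\phi\rangle,\qquad
\|Q\phi\|_2\le C_A\|\phi\|_{H^q}.
\end{equation}
They minimize $-2\int Qg\,dY_n+\|g\|_2^2$ over a net, so that two candidates
$g,g'$ are compared through an unbiased estimate of $\langle f,g-g'\rangle$.
The stochastic error is the squared norm of $Q$ on the differences that
actually occur, times their entropy, divided by $n$. For a sum of components
they form this product separately for each component, which avoids multiplying
the largest operator norm by the largest entropy. They mention sums of smooth
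functions and indicators as a possible setting, but derive no rate for it.

Separate accounting is what edges require, because the edge has a large
operator norm while the smooth part may carry most of the entropy. There is an
obstacle, however. For $q\ge1/2$ a function with a jump is not in $H^q$, and
$Q(g-g')$ is not defined. We therefore replace $g-g'$ by smooth test functions.
Between the two edges these reproduce the jump, up to a weight. They extend far
beyond this thin region, and they have vanishing moments on each side of it, so
that the smooth parts of the images cancel. We group the test functions by
scale and charge every group with its own operator norm and its own entropy.

\paragraph{Contents}
The estimator and its risk bound are in Section~\ref{sec-upper}.
Section~\ref{sec-lower} states the matching lower bound and the obstruction to
oracle inequalities. Tomography and deconvolution are treated in
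Section~\ref{sec-ex}. The proofs are collected in Section~\ref{sec-proofs},
except for an inequality on polynomials, which is in the appendix.

\paragraph{Notation}
We write $x=(x',x_d)\in\R^{d-1}\times\R$, and $|I|$ for the volume of a cube
$I$. With $F$ the Fourier transform,
$\|g\|_{H^k}^2=(2\pi)^{-d}\int(1+|\xi|^2)^k|Fg(\xi)|^2d\xi$. Let $m$ be the
largest integer strictly below $s$. The norm $\|g\|_{C^s}$ bounds the
derivatives of order at most $m$ and the $(s-m)$-H\"older constants of those of
order $m$. The Taylor polynomial of a $C^s$ function is the one of degree $m$.
The same conventions apply to $C^\beta$. A dyadic number is an integer power of
$2$. The relations $\lesssim$ and $\asymp$ hide constants depending only on
$d,q,s,\beta,R$ and $A$. Throughout, $n$ is sufficiently large.

\section{A $\delta$-net minimizer}\label{sec-upper}

\paragraph{Definition of the estimator}
A \emph{test system} is a finite family $\cV$ of finite-dimensional subspaces
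$V\subset H^q(\R^d)$, together with integers $N_V$ such that
\begin{equation}\label{system}
\max\{\dim V,\log n\}\le N_V\le n/32,\qquad \sum_{V\in\cV}e^{-N_V}\le1 .
\end{equation}
Let $\Phi_V$ be a $1/2$-net of the unit sphere of $(V,\|\cdot\|_{H^q})$ with at
most $5^{N_V}$ elements. For $\phi\in\Phi_V$ we estimate
$\langle f,\phi\rangle$ by
\[
\hat y_V(\phi)=\begin{cases}
\int Q\phi\,dY_n, & \text{white noise model},\\
\text{a median of $32N_V$ block means of }(Q\phi)(Y_i), & \text{density model},
\end{cases}
\]
where the blocks are disjoint and have size $\lfloor n/(32N_V)\rfloor$. Let
$\cF_\delta\subset\cF$ be a finite $\delta$-net in $L_2$, with
$\delta=n^{-1/2}$, and put
\begin{equation}\label{est}
\hat f=\operatorname*{argmin}_{g\in\cF_\delta}\gamma_n(g),\qquad
\gamma_n(g)=\max_{V\in\cV}\max_{\phi\in\Phi_V}
\Bigl(\frac{n}{N_V}\Bigr)^{1/2}\bigl|\hat y_V(\phi)-\langle g,\phi\rangle\bigr| .
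\end{equation}
Criteria of this minimum distance form go back to \citet{Y85} and \citet{N85},
and the median of means to \citet{NY83}. The main work lies in the choice of
$\cV$.

\begin{proposition}\label{prop}
There is a test system, depending only on $n,d,q,s,\beta,R$, with the following
property. For every $Z\ge1$ there is a constant $C_Z$, independent of $n$, such
that all $f,g\in\cF$ with
\begin{equation}\label{close}
|\langle f-g,\phi\rangle|\le Z\,(N_V/n)^{1/2}\|\phi\|_{H^q},
\qquad \phi\in V,\quad V\in\cV,
\end{equation}
satisfy $\|f-g\|_2^2\le C_Z\psi_n^2$.
\end{proposition}

The system is constructed in Section~\ref{proof-prop}.

\paragraph{An upper bound for MISE}

\begin{theorem}\label{upper}
Let $d\ge2$, $q>0$, $s>0$, $\beta>1$, and assume (\ref{ill}). In both models
the estimator (\ref{est}), with the test system of Proposition~\ref{prop},
satisfies
\[
\limsup_{n\to\infty}\psi_n^{-2}\sup_{f\in\cF}E_f\|\hat f-f\|_2^2<\infty .
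\]
\end{theorem}

Section~\ref{proof-upper} proves Theorem~\ref{upper}.

\begin{remark}
The rate $t_n$ can be read as follows. An edge displacement of height $t$ needs
a patch of width $h=t^{1/\beta}$, and its squared $L_2$ norm per unit area of
the edge is $t$. In the least favourable case its squared $H^{-q}$ norm per unit
area has the order
\begin{equation}\label{v}
v(t)=\begin{cases}
t^{1+2q}, & q<1/2,\\
t^2\log(1/t), & q=1/2,\\
t^{2+(2q-1)/\beta_*}, & q>1/2.
\end{cases}
\end{equation}
The rate solves $nh^{d-1}v(t)\asymp1$. If $q>1/2$ and $\beta>s+1$, then $t_n$
depends on $s$. In that range the two components interact, and the problem can
be strictly harder than estimating either component when the other is known.
\end{remark}

\begin{remark}
The estimator uses $s,\beta$ and $R$, and we make no claim about its computing
time. Edges with corners or junctions are outside the class (\ref{class}).
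\end{remark}

\section{Lower bounds for MISE}\label{sec-lower}

We now suppose that $R\ge R_0$, where $R_0=R_0(d,s,\beta)$ is large enough for
$\cF$ to contain a neighbourhood of a density with a flat edge. For the density
model we also need
\begin{equation}\label{chi}
\int_{\mathbf Y}\frac{(A\Delta)^2}{A\one_{\Omega/2}}\,d\nu\lesssim
\|\Delta\|_{H^{-q}}^2,\qquad \Delta\in L_2(\Omega/4),
\end{equation}
with $0/0=0$.

\begin{theorem}\label{lower}
Let the assumptions of Theorem~\ref{upper} hold, and in the density model also
(\ref{chi}). Then
\[
\liminf_{n\to\infty}\psi_n^{-2}\inf_{\hat g}\sup_{f\in\cF}E_f\|\hat g-f\|_2^2>0,
\]
where $\hat g$ ranges over all estimators.
\end{theorem}

Section~\ref{proof-lower} proves Theorem~\ref{lower}.

\begin{remark}\label{curved}
The proof perturbs a flat piece of edge with a constant jump. The perturbations
of the edge and of $f_0$ are infinitely differentiable, and they can be confined
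to any small ball and made as small as we like in $C^\beta$ and $C^s$. For
$b^*\in C_c^\infty(\R^{d-1})$ the shear $x\mapsto(x',x_d-b^*(x'))$ preserves
$L_2$ norms and acts boundedly on $H^{-q}$ and $C^s$. Hence the white noise
lower bound holds equally for such perturbations of a curved $C^\infty$ edge,
for example of a sphere.
\end{remark}

The next result explains why methods resting on $L_2$ approximation do not
reach $\psi_n^2$.

\begin{theorem}\label{oracle}
Let the assumptions of Theorem~\ref{upper} hold in the white noise model.
Suppose that estimators $\hat g_n$ satisfy, with a fixed constant $C_0$,
\begin{equation}\label{ora}
E_f\|\hat g_n-f\|_2^2\le C_0\inf_{g\in\cF}\|g-f\|_2^2+\rho_n,
\qquad f\in L_2(\Omega).
\end{equation}
Then $\liminf_{n\to\infty}n^{1/[1+2q+(d-1)/\beta]}\rho_n>0$. In particular
$\rho_n/t_n\to\infty$ when $q\ge1/2$.
\end{theorem}

Section~\ref{proof-oracle} proves Theorem~\ref{oracle}.

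\begin{remark}
Thus, when $q\ge1/2$ and the edge term dominates in (\ref{rate}), no oracle
inequality (\ref{ora}) has a remainder of the minimax order. This is the sense
in which such estimators fail to be rate optimal. Thresholding in a Parseval
frame $(\varphi_j)$ is usually analysed through a bound
$C\sum_j\min\{\langle f,\varphi_j\rangle^2,\lambda_j^2\}+\rho_n'$, with
thresholds $\lambda_j\in[0,\infty]$. For fixed $C$ such a bound implies
(\ref{ora}), with $\rho_n$ equal to twice its supremum over $\cF$. So no choice
of frame makes this bound as small as $t_n$.
\end{remark}

\section{Examples of operators}\label{sec-ex}

\subsection{Radon and X-ray transforms}

The Radon transform integrates over hyperplanes and the X-ray transform over
lines. We equip these sets with their invariant measures, normalized so that
integrals are preserved. By Theorem~II.5.1 of \citet{Na01}, condition
(\ref{ill}) holds with $q=(d-1)/2$ for the Radon transform and with $q=1/2$ for
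the X-ray transform. A line or hyperplane that meets $\Omega/4$ cuts $\Omega/2$
in a set whose measure is bounded below, so (\ref{chi}) follows from
(\ref{ill}). The density model is then the usual idealization of emission
tomography.

\begin{corollary}
Let $s=\beta=2$ and $R\ge R_0$. In both models,
\[
\inf_{\hat g}\sup_{f\in\cF}E_f\|\hat g-f\|_2^2\asymp
\begin{cases}
(n\log n)^{-2/5}, & \text{Radon transform, } d=2,\\
(n\log n)^{-2/(d+3)}, & \text{X-ray transform, } d\ge2,\\
n^{-2/(2d+1)}, & \text{Radon transform, } d\ge3.
\end{cases}
\]
\end{corollary}

\begin{proof}
Apply Theorems~\ref{upper} and~\ref{lower}. The first term in (\ref{rate}) is
$n^{-4/(d+5)}$ for the X-ray transform and $n^{-4/(2d+3)}$ for the Radon
transform. In each case it is smaller than $t_n$.
\end{proof}

The first rate also holds, in the white noise model, when the edge bounds a
star-shaped set whose radius function is bounded in $C^2$ and bounded away from
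zero. This is the setting of \citet{CD02}. After rescaling, that class lies in
$\cF$ for some $R$, and Remark~\ref{curved} applies to a disc. Their lower bound
is therefore the true order of the risk. For the Radon transform in $\R^3$ the
minimax order is $n^{-2/7}$, whereas the remainder in (\ref{ora}) is at least of
order $n^{-1/4}$.

\subsection{Convolution}

Let $Af=a*f$, where $|Fa(\xi)|\asymp(1+|\xi|)^{-q}$. Plancherel's theorem gives
(\ref{ill}), so $\psi_n^2$ is the minimax order for deblurring in white noise.
If $a$ is a probability density, then Theorem~\ref{upper} also covers density
estimation with measurement errors. There we obtain optimality only for error
laws that satisfy (\ref{chi}).

\section{Proofs}\label{sec-proofs}

\subsection{A preliminary lemma}

Following \citet{KT93}, we call $f_0+f_1\one\{x_d\le b(x')\}$ a
\emph{fragment} if $f_0,f_1$ are supported in $\Omega$ and
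$\|f_0\|_{C^s},\|f_1\|_{C^s},\|b\|_{C^\beta}\le R'$. Locally, any two images
are fragments in a common coordinate system.

\begin{lemma}\label{local}
There are a constant $R'$, finitely many $\chi_i\in C_c^\infty(\R^d)$ with
$\sum_i\chi_i=1$ on $\Omega$, and a finite set of rotations with the following
property. For all $f,g\in\cF$ and all $i$, one of the rotations turns both
$\chi_if$ and $\chi_ig$ into fragments, up to null sets.
\end{lemma}

\begin{proof}
Let $\chi_i$ be supported in a ball $U_i$ of small radius $r_0$. Let $\mathcal E$
be a finite $1/5$-net of the unit sphere, and for each $e\in\mathcal E$ choose a
rotation that makes $e$ the last coordinate direction. For any unit vectors
$n_1,n_2$ there is $e\in\mathcal E$ with $|e\cdot n_1|,|e\cdot n_2|\ge1/2$,
because a bisector of $n_1$ and $\pm n_2$ achieves $2^{-1/2}$.

If the level function $\theta$ of $f$ has no zero in $U_i$, then $\chi_if$ is
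bounded in $C^s$ and is a fragment in every direction. Otherwise take a zero
$x_0\in U_i$, where $|\nabla\theta(x_0)|\ge1$. Do the same for $g$, and choose
$e$ for the resulting normal vectors. Since $\beta>1$, we have
$|e\cdot\nabla\theta|\ge1/4$ on a ball about $x_0$ of a fixed radius $r_1$. If
$r_0$ is small enough, every line parallel to $e$ at distance at most $4r_0$
from $x_0$ contains exactly one zero of $\theta$ in that ball. By the implicit
function theorem these zeros form a graph with bounded $C^\beta$ norm. A cutoff
extends it to a function $b$ on $\R^{d-1}$ without changing it over $U_i$. On
$U_i$ the indicator $\one_{\{\theta\ge0\}}$ equals $\one\{x_d\le b\}$ or
$1-\one\{x_d\le b\}$ almost everywhere. Both cases give a fragment.
\end{proof}

Together with the Arzel\`a--Ascoli theorem, the lemma shows that finite nets
$\cF_\delta$ exist.

\subsection{Proof of Theorem~\ref{upper}}\label{proof-upper}

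There is a constant $C$ such that, for all $\phi\in\Phi_V$,
\[
P\bigl(|\hat y_V(\phi)-\langle f,\phi\rangle|>C(N_V/n)^{1/2}\bigr)\le e^{-4N_V}.
\]
In the white noise model this is the Gaussian tail bound and (\ref{Q}). In the
density model $(Q\phi)(Y_1)$ has mean $\langle f,\phi\rangle$ and variance at
most $C_A^2\|Af\|_\infty\lesssim1$. By Chebyshev's inequality each block mean
exceeds the stated deviation with probability at most $1/4$. By Hoeffding's
inequality, half of the $32N_V$ block means do so with probability at most
$e^{-4N_V}$.

It follows from (\ref{system}) that $\gamma_n(f)\le C$ outside an event of
probability at most $\sum_V5^{N_V}e^{-4N_V}\le1/n$. If $g\in\cF_\delta$ and
$\|g-f\|_2\le n^{-1/2}$, then
$\gamma_n(\hat f)\le\gamma_n(g)\le\gamma_n(f)+1$. On the event
$\{\gamma_n(f)\le C\}$ we get
\[
|\langle\hat f-f,\phi\rangle|\le(2C+1)(N_V/n)^{1/2},\qquad\phi\in\Phi_V .
\]
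Since $\Phi_V$ is a $1/2$-net, (\ref{close}) holds with $Z=4C+2$.
Proposition~\ref{prop} and the boundedness of $\cF$ give
$E_f\|\hat f-f\|_2^2\lesssim\psi_n^2+1/n\lesssim\psi_n^2$. \qed

\subsection{Proof of Proposition~\ref{prop}}\label{proof-prop}

In this proof constants may also depend on $Z$. It is enough to construct
spaces that work for pairs of fragments. Indeed, we then rotate these spaces
and multiply them by the $\chi_i$ of Lemma~\ref{local}. This multiplies their
number by a constant, and
\[
\langle\chi_i(f-g),\phi\rangle=\langle f-g,\chi_i\phi\rangle,\qquad
\|\chi_i\phi\|_{H^q}\lesssim\|\phi\|_{H^q}.
\]
So let $f=f_0+f_1\one\{x_d\le b\}$ and $g=g_0+g_1\one\{x_d\le c\}$ be fragments.
With $u_j=f_j-g_j$,
\begin{equation}\label{D}
D:=f-g=u_0+u_1\one\{x_d\le b\}+g_1\bigl(\one\{x_d\le b\}-\one\{x_d\le c\}\bigr).
\end{equation}
We introduce the test spaces as they are needed, assume (\ref{close}) for them,
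and verify (\ref{system}) at the end.

\paragraph{Scales}
Put $t=\psi_n^2$, so that $\log(1/t)\asymp\log n$. Let $h$ and $r$ be the
smallest dyadic numbers with $h\ge t^{1/\beta}$ and $r\ge t^{1/(2s+1)}$, and let
\[
\lambda_0=h\wedge r,\qquad \ell=t^{1/\beta_*},\qquad \ell_0=t^{1/(2s)} .
\]
Then $t\le\ell\le\lambda_0$, $\ell^{s+1}\le t$ and $\ell_0=o(r)$. From
(\ref{rate}), (\ref{edge-rate}) and (\ref{v}),
\begin{equation}\label{budget}
\frac{\ell_0^{-d-2q}}{n}\le t,\qquad
\frac{r^{1-d-2q}}{n}\le rt,\qquad
\frac{h^{1-d}}{n}\lesssim v(t).
\end{equation}
The second inequality follows from the first. The letter $\eps$ denotes a
positive exponent depending on $d,q,s,\beta$, which we may decrease finitely
many times.

\paragraph{Reduction to the narrow gap}
Let $\Gamma$ be the set of $x\in\Omega$ that lie between the graphs of $b$ and
$c$ and have $|b(x')-c(x')|\le r$. We claim that
\begin{equation}\label{reduce}
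\|D\|_2^2\lesssim t+\int_\Gamma g_1^2 .
\end{equation}
Cover $2\Omega$ by a grid of cubes $J$ of side $\ell_0$. Let $W_J$ be the
rescaling to $J$ of a fixed nonzero, nonnegative function in
$C_c^\infty((0,1)^d)$. Let $V_0$ be spanned by the products of the $W_J$ with
polynomials of degree at most $m$, and take $N_{V_0}\asymp\ell_0^{-d}$. By
scaling and interpolation between integer orders,
$\|\phi\|_{H^q}\lesssim\ell_0^{-q}\|\phi\|_2$ on $V_0$. Let $\Pi$ be the
orthogonal projection of $L_2$ onto $V_0$. Taking $\phi=\Pi D$ in (\ref{close})
and using (\ref{budget}) gives $\|\Pi D\|_2^2\lesssim t$.

Suppose that $D$ agrees on $J$ with a function $u$ of bounded $C^s$ norm. Within
distance $O(\ell_0)$ of $J$, the function $u$ differs from a Taylor polynomial
$U$ by $O(\ell_0^s)=O(t^{1/2})$. The projection acts separately on each cube,
and $U\mapsto\|\Pi(U\one_J)\|_2$ is a norm on polynomials of degree at most
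$m$. By equivalence of norms and scaling,
\begin{equation}\label{near}
u(x)^2\lesssim t+|J|^{-1}\int_J(\Pi D)^2
\qquad\text{when }\operatorname{dist}(x,J)\lesssim\ell_0 .
\end{equation}
Now $D=u_0$ above both graphs and $D=u_0+u_1$ below both. Between them,
$D=u_0+u_1+g_1$ where $c<b$ and $D=u_0-g_1$ where $b<c$. The graphs are
Lipschitz. Hence there is a constant $C_1$ such that a grid cube lies in one of
these four regions whenever it contains a point at vertical distance at least
$C_1\ell_0$ from both graphs.

Moving $x\in\Omega$ vertically by at most $C_1\ell_0$, we find such a cube in
the region of $x$, unless $x$ lies between the graphs and
$|b(x')-c(x')|<2C_1\ell_0$. In the exceptional case $x\in\Gamma$. There are then
nearby cubes both above and below the two graphs, and we use
$|D|\le|u_0|+|u_0+u_1|+|g_1|$. Every cube $J$ serves a set of points of volume
$O(|J|)$, so integrating (\ref{near}) proves (\ref{reduce}).

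\paragraph{Discretization of the edges}
The ball of radius $R'$ in $C^\beta$ contains a $t$-net $\mathcal N$ for the
supremum norm on $[-1,1]^{d-1}$ with
$\log\#\mathcal N\lesssim t^{-(d-1)/\beta}\asymp h^{1-d}$ \citep{KT61}. Choose
$\bar b,\bar c\in\mathcal N$ within $t$ of $b,c$. Partition $[-1,1]^{d-1}$ into
dyadic cubes $I$ of side $\lambda_0$, and let $p_I,\tilde p_I$ be the Taylor
polynomials of $\bar b,\bar c$ at the centre of $I$. Since $\lambda_0\le h$,
\begin{equation}\label{edge-approx}
|b-p_I|+|c-\tilde p_I|\lesssim t\quad\text{on }I .
\end{equation}
Let $\Gamma_I$ be the closed region over $I$ between the graphs of $p_I$ and
$\tilde p_I$, and put
\[
P_I=p_I-\tilde p_I,\qquad \tau_I=\sup_I|P_I|,\qquad
\cI_\tau=\{I:\tau/2<\tau_I\le\tau\},\qquad \mu_\tau=\sum_{I\in\cI_\tau}|I| .
\]
If $\Gamma$ has a point over $I$, then $\tau_I\lesssim r$. Cubes with
$\tau_I\le t$ contribute $O(t)$ to $\int_\Gamma g_1^2$. Hence, for a suitable
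constant $C_2$,
\begin{equation}\label{levels}
\int_\Gamma g_1^2\lesssim t+\sum_{\tau\in\mathcal T}\sum_{I\in\cI_\tau}
\int_{\Gamma_I}g_1^2,\qquad
\mathcal T=\{2^jt:\ j\ge1,\ 2^jt\le C_2r\}.
\end{equation}
We shall prove, for each $\tau\in\mathcal T$,
\begin{equation}\label{goal}
\sum_{I\in\cI_\tau}\int_{\Gamma_I}g_1^2\lesssim t\mu_\tau+t(t/\tau)^\eps .
\end{equation}
Since $\sum_\tau\mu_\tau\le2^{d-1}$, relations (\ref{reduce}), (\ref{levels})
and (\ref{goal}) give $\|D\|_2^2\lesssim t$, as required. Fix $\tau$ from now
on. Sums over $I$ run over $\cI_\tau$. Note that $\tau^{2s+1}\lesssim t$.

\paragraph{Test functions along the edge}
Choose an even $K\in C_c^\infty((-2,2))$ with
\begin{equation}\label{K}
K=1\text{ on }[-1,1],\qquad \int_0^2y^jK(y)\,dy=0,\quad j=0,\dots,2m .
\end{equation}
This is possible because the monomials are linearly independent on $(1,2)$. Let
$w_I$ be the rescaling to $I$ of a fixed nonzero $w\in C_c^\infty((0,1)^{d-1})$
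with $0\le w\le1$, and put $\omega_I=w_IP_I/\tau_I$.

For dyadic $\lambda\in[\lambda_0,h]$, let $\mathcal H_\lambda$ be the space of
families $H=(H_I)$ of polynomials on $\R^d$ of degree at most $m$, such that
$H_I$ depends only on the dyadic cube of side $\lambda$ containing $I$. For
$\tau\le L\lesssim r$ define
\[
\phi_{H,L}(x)=\sum_I\omega_I(x')\,H_I(x)\,K\Bigl(\frac{x_d-p_I(x')}{L}\Bigr),
\qquad
T(H)=\sum_I\int_{\Gamma_I}|\omega_I|\,g_1H_I .
\]
The space $V=\{\phi_{H,L}:H\in\mathcal H_\lambda\}$ depends only on
$(\bar b,\bar c,\tau,\lambda,L)$, and its dimension is $O(\lambda^{1-d})$. We
give it the weight $N_V=\lceil C_3\lambda^{1-d}\rceil$, with a large constant
$C_3$. Let
\[
S_I(L)=\{x:\ x'\in I,\ |x_d-p_I(x')|\le2L\}.
\]

\begin{lemma}\label{test}
Suppose that $|H_I|\le a_I$ on $S_I(L)$, and write $\|a\|^2=\sum_I|I|a_I^2$.
Then, for each fixed real $k\ge0$,
\begin{align}
|\langle D,\phi_{H,L}\rangle-T(H)|&\lesssim(t+L^{s+1})\sum_I|I|a_I,\label{bias}\\
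\|\phi_{H,L}\|_{H^k}&\lesssim L^{1/2}(L\wedge\lambda_0)^{-k}\|a\| .\label{norm}
\end{align}
\end{lemma}

\begin{proof}
Over $I$, replace $b,c$ in (\ref{D}) by $p_I,\tilde p_I$. By (\ref{edge-approx})
this changes the inner product by $O(t|I|a_I)$. The last term of (\ref{D})
becomes $g_1\operatorname{sign}(P_I)\one_{\Gamma_I}$. Since $L\ge\tau_I$, the
factor $K$ equals one on $\Gamma_I$, so these terms contribute exactly $T(H)$.
For the other two terms, fix $x'$ and expand $u_0,u_1$ in $y=x_d-p_I(x')$. The
product of $H_I$ and a Taylor polynomial has degree at most $2m$ in $y$. By
(\ref{K}) its integral against $K(y/L)$ vanishes on each half-line. The
remainders contribute $O(|I|a_IL^{s+1})$. This proves (\ref{bias}).

In the variables $(x',y)$, the function $H_IP_I/\tau_I$ is a polynomial of
bounded degree, bounded by $a_I$ on $I\times[-2L,2L]$. By scaling, the
derivatives of integer order $k$ of the $I$th summand of $\phi_{H,L}$ are
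$O(a_I(L\wedge\lambda_0)^{-k})$. The same holds in the variable $x$, because all
derivatives of $p_I$ are bounded on $I$. The summands have disjoint supports of
volume at most $4L|I|$. This gives (\ref{norm}) for integer $k$, and
interpolation gives the other values.
\end{proof}

Combining the lemma with (\ref{close}), we obtain for $H\in\mathcal H_\lambda$
\begin{equation}\label{one}
|T(H)|\lesssim(t+L^{s+1})\sum_I|I|a_I+\sigma(\lambda,L)\|a\|,\qquad
\sigma^2(\lambda,L)=L(L\wedge\lambda_0)^{-2q}\,\frac{\lambda^{1-d}}{n}.
\end{equation}
Here $\sigma^2$ is the product of a squared operator norm and an entropy,
divided by $n$, for this group of test functions alone.

\paragraph{Approximation of the jump}
Let $\zeta$ be the centre of the dyadic cube of side $\lambda$ containing $I$,
and let $G_I^\lambda$ be the Taylor polynomial of $g_1$ at $(\zeta,b(\zeta))$.
Then $G^\lambda\in\mathcal H_\lambda$ and
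\begin{equation}\label{taylor}
|g_1-G_I^\lambda|\lesssim(\lambda+L)^s\quad\text{on }S_I(L).
\end{equation}
In each case below we choose $G=G^\lambda$ for some $\lambda$ with
$\lambda^{2s}\tau\lesssim t$. The choice $\lambda=\lambda_0$ always meets this
requirement. By (\ref{taylor}), $\int_{\Gamma_I}(g_1-G_I)^2\lesssim t|I|$. Put
\[
\alpha_I=\sup_{\Gamma_I}|G_I|\lesssim1,\qquad e=\tau\sum_I|I|\alpha_I^2 .
\]
The left side of (\ref{goal}) is $O(e+t\mu_\tau)$. From
$2g_1G_I\ge G_I^2-(g_1-G_I)^2$ and Lemma~\ref{poly}(a) in the appendix,
$e\lesssim|T(G)|+t\mu_\tau$. So (\ref{goal}) follows, by Young's inequality,
once we find $\sigma_\tau$ such that
\begin{align}
|T(G)|&\lesssim t\mu_\tau+(t\mu_\tau e)^{1/2}+\sigma_\tau(e/\tau)^{1/2}+t^{1+\eps},
\label{main1}\\
\sigma_\tau^2/\tau&\lesssim t(t/\tau)^\eps .\label{main2}
\end{align}
For (\ref{main2}) it suffices that $\sigma_\tau^2/\tau\lesssim t^{1+\eps}$. We
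shall use three facts:
\begin{equation}\label{facts}
\sup_{S_I(\tau)}|G_I|\lesssim\alpha_I,\qquad
\sup_{S_I(\ell)}|G_I|\lesssim\alpha_I+\ell,\qquad
\tau^{s+1}\sum_I|I|\alpha_I\lesssim(t\mu_\tau e)^{1/2}.
\end{equation}
The first is Lemma~\ref{poly}(b). The second holds because $G_I$ has a bounded
gradient. The third is the Cauchy--Schwarz inequality together with
$\tau^{2s+1}\lesssim t$. Put $\eta=\min\{2s/\beta,(1-1/\beta_*)/2\}>0$.

\medskip\noindent
\emph{Case 1: $q<1/2$, or $q=1/2$ and $\tau>t^{1-\eta}$.}
Let $\lambda$ be the largest dyadic number in $[\lambda_0,h]$ with
$\lambda^{2s}\tau\le t$, or $\lambda=\lambda_0$ if there is none. Take
$G=G^\lambda$ and apply (\ref{one}) with $L=\tau$ and $a_I=C\alpha_I$. This
gives (\ref{main1}) with $\sigma_\tau=\sigma(\lambda,\tau)$.

If $\lambda=h$, then
$\sigma_\tau^2/\tau\lesssim(\tau\wedge\lambda_0)^{-2q}v(t)$ by (\ref{budget}).
Since $t/\lambda_0\le t^{1-1/\beta_*}$, this implies (\ref{main2}). For $q=1/2$
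the logarithm in $v$ is absorbed because $t/\tau<t^\eta$.

If $\lambda<h$, then $\lambda_0=r\gtrsim\tau$ and
$\lambda\gtrsim(t/\tau)^{1/(2s)}$. Thus
\[
\sigma_\tau^2/\tau\lesssim n^{-1}\tau^{-2q}(\tau/t)^{(d-1)/(2s)} .
\]
The right side is a power of $\tau$, so it is enough to bound it at $\tau=t$ and
$\tau=r$. By (\ref{budget}) the two values are $O(th^{d-1}\log n)$ and $O(rt)$.
Both are $O(t^{1+\eps})$.

\medskip\noindent
\emph{Case 2: $q=1/2$ and $\tau\le t^{1-\eta}$.}
Here $h^{2s}\tau\lesssim t$, and we take $G=G^h$. Let $L_j=2^j\tau$,
$j=0,\dots,k-1$, be the scales of this form that do not exceed $\ell$. By the
choice of $\eta$ we have $k\asymp\log n$. We use the space of averages
\[
\bar\phi_H=\frac1k\sum_{j=0}^{k-1}\phi_{H,L_j},\qquad H\in\mathcal H_h,
\]
with weight $\lceil C_3h^{1-d}\rceil$. Take $a_I=C(\alpha_I+\ell)$. For $i\le j$,
(\ref{norm}) gives
\[
|\langle\phi_{G,L_i},\phi_{G,L_j}\rangle_{H^{1/2}}|
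\le\|\phi_{G,L_i}\|_2\,\|\phi_{G,L_j}\|_{H^1}\lesssim2^{-(j-i)/2}\|a\|^2 .
\]
Therefore $\|\bar\phi_G\|_{H^{1/2}}^2\lesssim\|a\|^2/\log n$. This is the source
of the logarithmic gain in (\ref{edge-rate}). Since $\ell^{s+1}\le t$ and
$h^{1-d}/n\lesssim t^2\log n$, relations (\ref{bias}) and (\ref{close}) yield
\[
|T(G)|\lesssim t\mu_\tau+t\|a\|\lesssim t\mu_\tau+t(e/\tau)^{1/2}+t\ell .
\]
So (\ref{main1}) and (\ref{main2}) hold with $\sigma_\tau=t$.

\medskip\noindent
\emph{Case 3: $q>1/2$ and $h\le r$.}
For every $q>1/2$, (\ref{budget}) gives $h^{1-d}/n\lesssim t^2\ell^{2q-1}$, and
hence
\begin{equation}\label{sigma-h}
\sigma^2(h,L)\lesssim t^2(1+L/\lambda_0),\qquad L\ge\ell .
\end{equation}
In the present case $\lambda_0=h$. Take $G=G^h$, $L=\tau\vee\ell$ and
$\sigma_\tau=\sigma(h,L)$. Then
$\sigma_\tau^2/\tau\lesssim t^2/\tau+t^2/\lambda_0$, which gives (\ref{main2}).
If $\tau\ge\ell$, apply (\ref{one}) with $a_I=C\alpha_I$. If $\tau<\ell$, apply
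it with $a_I=C(\alpha_I+\ell)$, and use $\ell^{s+1}\le t$ and
$\sigma_\tau\ell\lesssim t\ell$. In both situations (\ref{main1}) follows.

\medskip\noindent
\emph{Case 4: $q>1/2$ and $r<h$.}
Now $\beta>2s+1$, $\lambda_0=r$ and $\ell=t^{1/(s+1)}$. The jump has to be
resolved more finely than the edge. We take $G=G^r$ and chain over resolutions,
giving the finer and smaller increments wider test functions. For dyadic
$\lambda\in[r,h]$ put
\[
L_\lambda=(t\lambda^{-s})^{1/(s+1)}/\log n .
\]
Then $\ell\le L_h\le L_\lambda\le L_r\asymp r/\log n$. We claim that
\begin{equation}\label{link}
\lambda^s\sigma(\lambda,L_\lambda)\lesssim t^{1+\eps}.
\end{equation}
The left side is a power of $\lambda$, so we check the endpoints. At $\lambda=h$
it is $O(h^st)$ by (\ref{sigma-h}). At $\lambda=r$ its square is of order
\[
r^{2s+1}\,\frac{r^{1-d-2q}}{n}\,(\log n)^{2q-1}\lesssim rt^2(\log n)^{2q-1}
\]
by (\ref{budget}). This proves (\ref{link}).

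Let $\lambda_*$ be the largest dyadic $\lambda\in(r,h]$ with $L_\lambda\ge\tau$,
or $\lambda_*=r$ if there is none. Write
\[
G=G^{\lambda_*}+\sum_{r<\lambda\le\lambda_*}(G^{\lambda/2}-G^\lambda),
\]
the sum being over dyadic $\lambda$. The increment of index $\lambda$ belongs to
$\mathcal H_{\lambda/2}$, and by (\ref{taylor}) it is $O(\lambda^s)$ on
$S_I(L_\lambda)$. From (\ref{one}) with $L=L_\lambda$, and from (\ref{link}),
\[
|T(G^{\lambda/2}-G^\lambda)|\lesssim
t\mu_\tau\bigl(\lambda^s+(\log n)^{-s-1}\bigr)+t^{1+\eps}.
\]
There are $O(\log n)$ increments. After decreasing $\eps$, their total is
$O(t\mu_\tau+t^{1+\eps})$.

To $G^{\lambda_*}$ we apply (\ref{one}) with $L=\tau\vee\ell$, and we set
$\sigma_\tau=\sigma(\lambda_*,L)$. By (\ref{taylor}) and (\ref{facts}) we may
take
\[
a_I=C\bigl(\alpha_I+\lambda_*^s+\ell\,\one\{\tau<\ell\}\bigr).
\]
The definition of $\lambda_*$ gives $\lambda_*^s\tau^{s+1}\lesssim t$. Hence the
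first term in (\ref{one}) is $O(t\mu_\tau+(t\mu_\tau e)^{1/2})$. It remains to
treat $\sigma_\tau\|a\|$.

If $\lambda_*=h$, then $\sigma_\tau\lesssim t$ by (\ref{sigma-h}), and
$\sigma_\tau(h^s+\ell)\lesssim t^{1+\eps}$. If $\lambda_*<h$, then
$\tau>L_{2\lambda_*}\ge\ell$ and $L_{\lambda_*}\lesssim\tau\lesssim r$. By
(\ref{link}),
\[
\sigma_\tau\lambda_*^s\lesssim\lambda_*^s\sigma(\lambda_*,L_{\lambda_*})
\lesssim t^{1+\eps}.
\]
Moreover $\lambda^{2s}L_\lambda$ increases with $\lambda$, so
$\lambda_*^{2s}\tau\gtrsim r^{2s}L_r\gtrsim t/\log n$. Consequently
$\sigma_\tau^2/\tau\lesssim t^{1+2\eps}\log n$. In both situations
(\ref{main1}) and (\ref{main2}) hold. This completes the proof of (\ref{goal}).

\paragraph{Counting the spaces}
The scales chosen in the four cases depend on $\tau$ and $n$, but not on $f$ or
$g$. We include in the system $V_0$ and the spaces used above, for all
$(\bar b,\bar c)\in\mathcal N^2$, and we omit zero spaces. After rotation and
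multiplication by the $\chi_i$, there are boundedly many copies of $V_0$ and at
most
\[
C(\#\mathcal N)^2\log^2n\le\exp(C'h^{1-d})
\]
other spaces. Each of the latter has weight at least $C_3h^{1-d}$. For large
$C_3$ we thus have $\dim V\le N_V$ and $\sum_Ve^{-N_V}\le1$. All weights exceed
a positive power of $n$. They are $O(h^{1-d}+\ell_0^{-d})$, which is $o(n)$ by
(\ref{budget}). Hence (\ref{system}) holds. \qed

\subsection{Proof of Theorem~\ref{lower}}\label{proof-lower}

We use Assouad's lemma \citep[Theorem~2.12]{T09} in the following form. Let
\[
f_z=f^\circ+\sum_{i=1}^Mz_i\Delta_i,\qquad z\in\{0,1\}^M,
\]
where the $\Delta_i$ are translates of one function $\Delta$ and have disjoint
supports. If the Kullback--Leibler divergence between the data laws at
neighbouring vertices is at most $C$, then every estimator has maximal MISE at
least $c(C)M\|\Delta\|_2^2$ on this family.

Our $\Delta_i$ will be supported in $\Omega/4$, and the $f_z$ will be densities
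bounded below on $\Omega/2$. By (\ref{ill}) in the white noise model, and by
(\ref{chi}) and the $\chi^2$ bound in the density model, the divergence
condition follows from
\begin{equation}\label{KL}
n\|\Delta\|_{H^{-q}}^2\lesssim1 .
\end{equation}

Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ on $\Omega/2$.
Choose $a>0$ so that $f^*=a\chi+a\chi\one\{x_d\le0\}$ is a density. For a
function $b$ with $\|b\|_{C^\beta}\le1$, the level function
$\theta=-2\sin(x_d-b(x'))$ describes $\{x_d\le b\}$ on $\Omega$. It satisfies
(\ref{class}) if $R_0$ is large enough. Let $k\ge q$ be an integer and let
$\kappa>0$ be a small constant.

\medskip\noindent
\emph{The smooth part.}
Let $\lambda=n^{-1/(2s+2q+d)}$ and
$\Delta(x)=\kappa\lambda^s(\partial_1^kU)(x/\lambda)$, where
$0\ne U\in C_c^\infty((0,1)^d)$. Take $f^\circ=f^*$ and $M\asymp\lambda^{-d}$
translates. Then $f_z\in\cF$ and
$\|\Delta\|_{H^{-q}}^2\lesssim\lambda^{2s+2q+d}=1/n$. The resulting lower bound
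has order $\lambda^{2s}$, which is the first term in (\ref{rate}).

\medskip\noindent
\emph{The edge.}
Let $t=t_n$ and $h=t^{1/\beta}$, so that $nh^{d-1}v(t)\asymp1$. Take a nonzero
$u\in C_c^\infty((0,1)^{d-1})$ with integral zero, and put
\[
B(x)=\one\{x_d\le\kappa t\,u(x'/h)\}-\one\{x_d\le0\}.
\]
This is the change caused by placing one bump on a cell of side $h$ of the flat
edge. It has integral zero. Choose $M\asymp h^{1-d}$ disjoint blocks in
$\{|x'|<1/8\}$, each consisting of $2^k$ consecutive cells in the direction
$e_1$, numbered $j=0,\dots,2^k-1$. Let $\pi(j)$ be the sum of the binary digits
of $j$. In block $i$ we place bumps on the cells with odd $\pi(j)$ if $z_i=0$,
and on those with even $\pi(j)$ if $z_i=1$. This is the classical
Prouhet--Thue--Morse partition. The resulting edges have $C^\beta$ norm
$O(\kappa)$. The images form a hypercube in $\cF$, generated by
\[
\Delta^0=a\sum_{j=0}^{2^k-1}(-1)^{\pi(j)}B(\cdot-jhe_1),\qquad
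\|\Delta^0\|_2^2\asymp h^{d-1}t .
\]
Since $\sum_j(-1)^{\pi(j)}y^j=\prod_{l=0}^{k-1}(1-y^{2^l})$, we have
\begin{equation}\label{fourier}
|F\Delta^0(\xi)|\lesssim(1\wedge h|\xi|)^k|FB(\xi)|,\qquad
\int|FB(\xi',\xi_d)|^2\,d\xi'\lesssim h^{d-1}(t\wedge|\xi_d|^{-1})^2 .
\end{equation}
The second bound is Plancherel's theorem in $x'$, because every vertical section
of $B$ is, up to sign, the indicator of an interval of length $O(t)$. It remains
to find a hypercube in $\cF$ with $\|\Delta\|_2^2\asymp h^{d-1}t$ and
$\|\Delta\|_{H^{-q}}^2\lesssim h^{d-1}v(t)$. Then (\ref{KL}) holds and the lower
bound has order $t$.

If $q\le1/2$, take $\Delta=\Delta^0$. By (\ref{fourier}),
\[
\|\Delta\|_{H^{-q}}^2\lesssim h^{d-1}\int(t\wedge|y|^{-1})^2(1+|y|)^{-2q}\,dy
\lesssim h^{d-1}v(t).
\]

If $q>1/2$ and $\beta\le s+1$, take again $\Delta=\Delta^0$. Since
$(1\wedge h|\xi|)^{2k}|\xi|^{-2q}\le h^{2q}\wedge|\xi_d|^{-2q}$,
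\[
\|\Delta\|_{H^{-q}}^2\lesssim h^{d-1}t^2h^{2q-1}=h^{d-1}v(t).
\]

If $q>1/2$ and $\beta>s+1$, we mask the displacement by a change of the smooth
part. Let $\ell=t^{1/(s+1)}$, so that $t\le\ell\le h$. Choose
$\varphi\in C_c^\infty(\R)$ with $|1-F\varphi(y)|\lesssim(1\wedge|y|)^k$, and
let $S_\ell$ denote convolution in $x_d$ with $\ell^{-1}\varphi(\cdot/\ell)$.
Keep $f^\circ$ and take $\Delta=\Delta^0-S_\ell\Delta^0$. We have
\[
S_\ell B(x)=\frac{\kappa t\,u(x'/h)}{\ell}\int_0^1
\varphi\Bigl(\frac{x_d-y\kappa t\,u(x'/h)}{\ell}\Bigr)\,dy .
\]
The derivatives of order $j$ of this function are $O(\kappa t\ell^{-1-j})$. So
the sum of the corrections has $C^s$ norm $O(\kappa t\ell^{-1-s})=O(\kappa)$,
integral zero and supremum norm $o(1)$. It can be absorbed in $f_0$, and the
hypercube stays in $\cF$. Also
$\|S_\ell\Delta^0\|_2^2\lesssim h^{d-1}t^2/\ell=o(h^{d-1}t)$, so
$\|\Delta\|_2^2\asymp h^{d-1}t$. Finally, by (\ref{fourier}),
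\[
\|\Delta\|_{H^{-q}}^2\lesssim h^{d-1}t^2\int(1\wedge\ell|y|)^{2k}|y|^{-2q}\,dy
\lesssim h^{d-1}t^2\ell^{2q-1}=h^{d-1}v(t).
\]
This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{oracle}}\label{proof-oracle}

Let $\Lambda$ be a large constant. In this proof the other constants do not
depend on $\Lambda$. Define $t$ and $h=t^{1/\beta}$ by
\[
n\Lambda^{2q}t^{1+2q}h^{d-1}=1 .
\]
Let $f_z=f^\circ+\sum_iz_i\Delta_i^0\in\cF$ be the edge hypercube of the previous
proof, for this value of $t$. Put
\[
\Delta=\Delta^0-S_{\Lambda t}\Delta^0,\qquad f_z'=f^\circ+\sum_iz_i\Delta_i .
\]
As before, $\|S_{\Lambda t}\Delta^0\|_2^2\lesssim h^{d-1}t/\Lambda$. Hence
$\|f_z'-f_z\|_2^2\le Ct/\Lambda$, and $\|\Delta\|_2^2\asymp h^{d-1}t$ for large
$\Lambda$. From $|1-F\varphi(y)|\lesssim|y|^q$ we get
\[
\|\Delta\|_{H^{-q}}^2\lesssim(\Lambda t)^{2q}\|\Delta^0\|_2^2\lesssim1/n .
\]
Assouad's lemma for the functions $f_z'\in L_2(\Omega)$, combined with
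(\ref{ora}), gives
\[
ct\le\max_zE_{f_z'}\|\hat g_n-f_z'\|_2^2\le C_0Ct/\Lambda+\rho_n .
\]
For $\Lambda\ge2C_0C/c$ we obtain $\rho_n\ge ct/2$, which is the assertion. \qed

\appendix

\section{Polynomials between two graphs}

We keep the notation of Section~\ref{proof-prop}. The two graphs bounding
$\Gamma_I$ may cross, so $\Gamma_I$ can be much thinner than $\tau_I$ in places.
The next lemma shows that polynomials on $\Gamma_I$ nevertheless behave as they
do on a slab of thickness $\tau_I$.

\begin{lemma}\label{poly}
Let $\tau_I>0$, let $H$ be a polynomial of degree at most $m$ on $\R^d$, and put
$\alpha=\sup_{\Gamma_I}|H|$. Then
\begin{itemize}
\item[(a)] $\int_{\Gamma_I}|\omega_I|H^2\gtrsim|I|\tau_I\alpha^2$;
\item[(b)] $|H(x)|\lesssim\alpha$ whenever $x'\in I$ and
$|x_d-p_I(x')|\le4\tau_I$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $H(x',p_I(x')+y)=\sum_{j=0}^mc_j(x')y^j$, and put
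\[
\tilde H(x',z)=\sum_{j=0}^mc_j(x')(-P_I(x'))^jz^j,\qquad (x',z)\in I\times[0,1].
\]
Then $\sup|\tilde H|=\alpha$. All polynomials here have degrees bounded in terms
of $s$ and $\beta$. For polynomials $U_1,U_2$ of bounded degree on a box,
\begin{equation}\label{product}
\sup|U_1U_2|\gtrsim\sup|U_1|\,\sup|U_2| .
\end{equation}
This follows by rescaling to the unit cube and by compactness, since a product
of nonzero polynomials is nonzero.

For (a), substitute $x_d=p_I-zP_I$. Equivalence of norms on polynomials and
(\ref{product}) give
\[
\int_{\Gamma_I}|\omega_I|H^2
=\frac1{\tau_I}\int_I\int_0^1w_I\,(P_I\tilde H)^2\,dz\,dx'
\gtrsim\frac{|I|}{\tau_I}\sup(P_I\tilde H)^2\gtrsim|I|\tau_I\alpha^2 .
\]
For (b), note that for each $x'$ the coefficients of $z\mapsto\tilde H(x',z)$
are $O(\alpha)$. Thus $\sup_I|c_jP_I^j|\lesssim\alpha$, and (\ref{product})
gives $\tau_I^j\sup_I|c_j|\lesssim\alpha$. Summing over $j$ proves (b).
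\end{proof}

\end{document}
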